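# A three-step proof of the Liu–Li theorem on least squares for nonlinear autoregressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Li proved that, for a possibly non-ergodic nonlinear autoregression, the smallest eigenvalue of the least squares Gram matrix grows at least in proportion to the time the process spends in any fixed ball. Their proof uses fifteen lemmas. We give a one-page proof whose only tools are the convergence of $L^2$-bounded martingales and Kronecker's lemma. It needs no continuity of the regressors and gives an explicit constant. We also derive their consistency and rate statements directly, the rate under a weaker moment condition.

## 1. Introduction

### Setting

Consider the autoregression
$$
y_{t+1}=\theta^\top\phi(X_t)+w_{t+1},\qquad X_t=(y_t,\dots,y_{t-n+1}),\qquad t\ge0 .
$$
The function $\phi:\mathbb R^n\to\mathbb R^m$ is known. The parameter $\theta\in\mathbb R^m$ is unknown, and may be fixed or random. We assume the following throughout.

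**(N)** The variables $w_1,w_2,\dots$ are i.i.d. and independent of $(\theta,X_0)$. They have a density $\rho$ that is bounded away from zero on every bounded interval.

**(F)** The function $\phi$ is Borel and bounded on bounded sets. If $x^\top\phi=0$ Lebesgue-almost everywhere, then $x=0$.

Let $B_r\subset\mathbb R^n$ be the closed ball of radius $r$ about the origin, with $B_\infty=\mathbb R^n$. Fix a truncation level $C\in(0,\infty]$, where $C=\infty$ means that all the data are used. The regressors, the Gram matrix and the least squares estimator with initial value $\hat\theta_0$ are
$$
\phi_i=\phi(X_i)\mathbf 1_{\{X_i\in B_C\}},\qquad
G_t=I+\sum_{i=0}^t\phi_i\phi_i^\top,\qquad
\hat\theta_{t+1}=G_t^{-1}\Big(\hat\theta_0+\sum_{i=0}^t\phi_iy_{i+1}\Big).
$$
For $0<M<\infty$ put
$$
N_t(M)=\#\{0\le i\le t: X_i\in B_M\},\qquad \Omega(M)=\{N_t(M)\to\infty\}.
$$
Note that $\{\liminf_t|X_t|<\infty\}=\bigcup_{M\in\mathbb N}\Omega(M)$.

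### Results

**Theorem 1.** *There is a finite $R>0$, depending only on $\phi$, such that $H=\int_{B_R}\phi(z)\phi(z)^\top dz$ is positive definite. For every $C\in[R,\infty]$ and every $M>0$,*
$$
\liminf_{t\to\infty}\frac{\lambda_{\min}(G_t)}{N_t(M)}\ \ge\ c\,\lambda_{\min}(H)\ >0\qquad\text{a.s. on }\Omega(M),
$$
*where*
$$
c=\Big(\inf\Big\{\rho(s):\ |s|\le R+|\theta|\sup_{B_{M+R}}|\phi|\Big\}\Big)^{n}.
$$

**Theorem 2.** *Let $R$ be as in Theorem 1.*

*(a) Suppose that $R\le C<\infty$, $Ew_1=0$ and $Ew_1^2<\infty$. Then for every $M>0$,*
$$
|\hat\theta_t-\theta|^2=O\Big(\frac{\log N_t(M)}{N_t(M)}\Big)\qquad\text{a.s. on }\Omega(M).
$$

*(b) Suppose that $C=\infty$, $w_1\sim N(0,1)$, and $\theta\sim N(\theta_0,I)$ is independent of $X_0$. Then $\hat\theta_t\to\theta$ a.s. on $\{\liminf_t|X_t|<\infty\}$.*

### Previous work

For linear autoregressions, Lai and Wei [5] proved that $\lambda_{\min}(G_t)$ grows at least linearly. The nonlinear result is due to Liu and Li [1, Theorems 2.1–2.3 and Corollary 2.1]. Under stronger hypotheses, listed in Section 4, they proved that the lower limit in Theorem 1 is positive. They then deduced Theorem 2(a) for $M\ge C$, and Theorem 2(b), by quoting general results on stochastic regression, including [4, 6].

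Their proof, which builds on Li and Lam [3], is the only one I know of. It bounds $(x^\top\phi)^2$ below by $\delta^2\mathbf 1_{U_x}$, where $U_x$ is part of the set $\{|x^\top\phi|>\delta\}$. It then needs a law of large numbers that is uniform over the infinite family $\{U_x:|x|=1\}$. Most of the work goes into controlling the boundaries of these sets, by iterated differential operators, zero counting and box counting.

Related results hold under different hypotheses. Li, Tjøstheim and Gao [7] treat regression on Harris recurrent chains. Finite-sample bounds are proved in [8] under sub-Gaussian noise and growth conditions, and in [9] under analyticity, bounded noise and stability.

### What is new

The main contribution is the proof in Section 2, which replaces Section 3 and both appendices of [1]. We do not pass to level sets. We compare the Gram matrix itself with a sum of conditional expectations. A matrix has finitely many entries, so uniformity in the direction $x$ is automatic.

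The ingredients are standard. Step 2 is the usual small-set minorization [10, Chapter 5], and a form of it appears in [1]. Comparing a sum with its conditional expectations goes back to Lévy. It is applied to indicators in [1] and is common for matrices (see, e.g., [11]).

The argument also strengthens the results of [1]:

- The function $\phi$ needs no continuity, smoothness, additive structure or level-set condition.
- The eigenvalue bound needs no moments of the noise and no upper bound on $\rho$.
- The rate holds for every $M>0$, and needs only a finite variance instead of a moment of order greater than two.

## 2. Proof of Theorem 1

Write $A\succeq B$ if $A-B$ is positive semidefinite, and $\|\cdot\|$ for the Frobenius norm. Let
$$
\mathcal F_i=\sigma(\theta,X_0,w_1,\dots,w_i),\qquad J_i=\mathbf 1_{\{X_i\in B_M\}},\qquad N_t=N_t(M)=J_0+\dots+J_t .
$$

**Step 1: choice of $R$.** For $r=1,2,\dots$, the kernel of $\int_{B_r}\phi\phi^\top dz$ is
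$$
\{x\in\mathbb R^m:\ x^\top\phi=0\text{ a.e. on }B_r\}.
$$
These subspaces decrease, and by (F) their intersection is $\{0\}$. Since they are finite-dimensional, one of them is $\{0\}$. Let $R$ be the corresponding radius and put
$$
h=\phi\phi^\top\mathbf 1_{B_R}.
$$
Then $h$ is bounded and positive semidefinite, and $\int h\,dz=H$ is positive definite. Since $C\ge R$, we also have $\phi_i\phi_i^\top\succeq h(X_i)$.

**Step 2: each visit to $B_M$ contributes at least $cH$ on average.** Given $\mathcal F_j$, the variable $y_{j+1}$ has density $s\mapsto\rho(s-\theta^\top\phi(X_j))$. Applying this $n$ times shows that, given $\mathcal F_i$, the vector $X_{i+n}=(y_{i+n},\dots,y_{i+1})$ has density
$$
p_i(z_n,\dots,z_1)=\prod_{k=1}^n\rho\big(z_k-\theta^\top\phi(z_{k-1},\dots,z_{k-n})\big),
\qquad\text{where }(z_0,\dots,z_{1-n})=X_i .
$$
Suppose that $X_i\in B_M$ and $(z_n,\dots,z_1)\in B_R$. Then $|z_k|\le R$ for $1\le k\le n$, and every argument of $\phi$ in the product lies in $B_{M+R}$. So the product is at least $c$, and $c>0$ by (N) and (F). Integrating against $h$ gives
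$$
J_i\,E[h(X_{i+n})\mid\mathcal F_i]\ \succeq\ cJ_iH. \tag{1}
$$

**Step 3: the fluctuations are $o(N_t)$.** Put
$$
D_i=J_i\big(h(X_{i+n})-E[h(X_{i+n})\mid\mathcal F_i]\big).
$$
The matrix $D_i$ vanishes unless $X_i\in B_M$, and $N_i=k$ at the $k$-th visit to $B_M$. With the convention $0/0=0$, it follows that
$$
\sum_{i\ge0}\Big\|\frac{D_i}{N_i}\Big\|^2\le 4\sup\|h\|^2\sum_{k\ge1}\frac1{k^2},
$$
and the right side is a finite constant.

The matrix $D_i/N_i$ is $\mathcal F_{i+n}$-measurable and has conditional mean zero given $\mathcal F_i$. So, as $i$ runs through one residue class modulo $n$, the partial sums of each entry of $D_i/N_i$ form an $L^2$-bounded martingale, which converges a.s. Adding the $n$ classes shows that $\sum_i D_i/N_i$ converges a.s. By Kronecker's lemma,
$$
\Big\|\sum_{i=0}^tD_i\Big\|=o(N_t)\qquad\text{a.s. on }\Omega(M). \tag{2}
$$

By Step 1 and (1),
$$
G_{t+n}\ \succeq\ \sum_{i=0}^tJ_i\,h(X_{i+n})\ \succeq\ cN_tH+\sum_{i=0}^tD_i .
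$$
Hence (2) gives $\lambda_{\min}(G_{t+n})\ge\big(c\lambda_{\min}(H)-o(1)\big)N_t$ a.s. on $\Omega(M)$. Since $N_t\ge N_{t+n}-n$, the theorem follows. ∎

**Remark.** The linear independence in (F) cannot be dropped (compare [1, Remark 2.2]). Suppose $x^\top\phi=0$ a.e. for some unit vector $x$. Since $X_i$ has a density for $i\ge n$, we have $x^\top\phi_i=0$ a.s. for those $i$. So $\lambda_{\min}(G_t)$ stays bounded.

## 3. Proof of Theorem 2

Under the hypotheses of [1], the statements made there about $\hat\theta_t$ follow from Theorem 1 by the same quotations as in [1]. We give direct proofs instead, so that the paper relies only on textbook results.

### Part (a)

Let $K_t=N_t(C)$, $L=\sup_{B_C}|\phi|$ and $\sigma^2=Ew_1^2$.

*Reduction.* We have $\lambda_{\min}(G_t)\le1+L^2K_t$. So by Theorem 1, a.s. on $\Omega(M)$ there is $a>0$ with $K_t\ge aN_t(M)$ for all large $t$. Since $(\log x)/x$ decreases for $x\ge e$, it suffices to treat $M=C$.

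The model gives $\phi_iy_{i+1}=\phi_i\phi_i^\top\theta+\phi_iw_{i+1}$, and so
$$
\hat\theta_{t+1}-\theta=G_t^{-1}\Big(\hat\theta_0-\theta+\sum_{i=0}^t\phi_iw_{i+1}\Big).
$$
By Theorem 1, $\|G_t^{-1}\|=O(1/K_t)$ a.s. on $\Omega(C)$. Let $u_i$ be a fixed coordinate of $\phi_i$, and put $s_t=\sum_{i=0}^tu_iw_{i+1}$. It remains to prove that
$$
s_t^2=O(K_t\log K_t)\qquad\text{a.s. on }\Omega(C). \tag{3}
$$

*Proof of (3).* We use the exponential supermartingale of Bercu and Touati [12] and the method of mixtures (see [13]). Put
$$
V_t=1+\sum_{i=0}^tu_i^2(w_{i+1}^2+\sigma^2).
$$
For all real $v$ we have $e^{v-v^2/2}\le1+v+v^2/2$. For $v\ge0$ this follows from $v-v^2/2\le\log(1+v)$, and for $v\le0$ from $e^v\le1+v+v^2/2$. Hence, for $\lambda\in\mathbb R$,
$$
E\big[e^{\lambda u_iw_{i+1}-\lambda^2u_i^2w_{i+1}^2/2}\mid\mathcal F_i\big]\le1+\tfrac12\lambda^2u_i^2\sigma^2\le e^{\lambda^2u_i^2\sigma^2/2}.
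$$
So $\exp(\lambda s_t-\lambda^2V_t/2)$, $t\ge-1$, is a positive supermartingale for $(\mathcal F_{t+1})$ with initial value $e^{-\lambda^2/2}$. By Tonelli's theorem its integral over $\lambda\in\mathbb R$, which equals
$$
\sqrt{2\pi/V_t}\,\exp\big(s_t^2/(2V_t)\big),
$$
is a positive supermartingale with initial value $\sqrt{2\pi}$. It is therefore a.s. bounded, which means that
$$
s_t^2\le V_t\big(\log V_t+O(1)\big)\qquad\text{a.s.} \tag{4}
$$

Let $\tau_k$ be the time of the $k$-th visit to $B_C$, and put $\xi_k=w_{\tau_k+1}$. If $\tau_k=\infty$, let $\xi_k$ be a fresh independent copy of $w_1$. On the event $\{\tau_k=i\}\in\mathcal F_i$, the variables $\xi_1,\dots,\xi_{k-1}$ are $\mathcal F_i$-measurable, while $w_{i+1}$ is independent of $\mathcal F_i$. So the $\xi_k$ are i.i.d. with the law of $w_1$ (this is Doob's optional skipping). The strong law of large numbers gives
$$
V_t\le1+L^2\sum_{k=1}^{K_t}(\xi_k^2+\sigma^2)=O(K_t)\qquad\text{a.s. on }\Omega(C).
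$$
Together with (4), this proves (3). ∎

### Part (b)

This is the classical Bayesian argument; see Sternby [6]. Let $\mathcal Y_t=\sigma(X_0,y_1,\dots,y_{t+1})$. By Bayes' formula, the conditional density of $\theta$ at $v$ given $\mathcal Y_t$ is proportional to
$$
\exp\Big(-\tfrac12|v-\theta_0|^2-\tfrac12\sum_{i=0}^t(y_{i+1}-v^\top\phi_i)^2\Big).
$$
This is a Gaussian density with covariance $G_t^{-1}$ and mean
$$
\mu_t=\hat\theta_{t+1}+G_t^{-1}(\theta_0-\hat\theta_0).
$$
By martingale convergence, $\mu_t\to\mu:=E[\theta\mid\mathcal Y_\infty]$ a.s., and
$$
\operatorname{tr}G_t^{-1}=E\big[|\theta|^2\mid\mathcal Y_t\big]-|\mu_t|^2\ \longrightarrow\ E\big[|\theta-\mu|^2\mid\mathcal Y_\infty\big]\qquad\text{a.s.}
$$
The event $A=\{G_t^{-1}\to0\}$ belongs to $\mathcal Y_\infty$, so $E[|\theta-\mu|^2\mathbf 1_A]=0$. Thus $\hat\theta_t\to\mu=\theta$ a.s. on $A$. By Theorem 1, $A$ contains $\bigcup_{M\in\mathbb N}\Omega(M)$ up to a null set. ∎

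## 4. The theorems of Liu and Li as special cases

**Notation.** The matrix $P_{t+1}^{-1}$ of [1] is our $G_t$. Multiplying their recursion for $\hat\theta_{t+1}$ by this matrix gives
$$
P_{t+1}^{-1}\hat\theta_{t+1}=P_t^{-1}\hat\theta_t+\phi_ty_{t+1},
$$
so their estimator is ours. Their vector $Y_i$ is our $X_{i+n-1}$. Their count $N_t(M)$ therefore differs from ours by at most $n$, which affects none of the statements.

The joint law of the initial value with $\theta$ and the noise is left implicit in [1]. We use the usual convention, stated in the same authors' paper [2], that the initial value is independent of them.

**Noise.** Their Assumption A1 is the Gaussian setting of Theorem 2(b). Their Assumption A1′ asks for i.i.d. centered noise with a finite moment of order $\beta>2$, and a bounded density that is bounded away from zero on bounded intervals. Both imply (N), and A1′ implies the moment conditions of Theorem 2(a).

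**Regressors.** Each of their three alternative hypotheses implies (F).

- Under A2, $\phi$ is continuous and, for each $x\ne0$, the function $x^\top\phi$ is nonzero at some point. It is then nonzero on an open set. We do not use the differentiability in A2, or the requirement that each component of $\phi$ depend on a single coordinate.
- Under A3, $\phi$ is continuous and $\{|x^\top\phi|>\delta^*\}$ has positive measure for every unit vector $x$. We do not use the Jordan measure condition in A3.
- Under A2′, we have $n=1$, $\phi$ is bounded on compact sets, and its components are continuous and linearly independent on an open set. So for $x\neq0$, the function $x^\top\phi$ is again nonzero on an open set. Here $\phi$ may be only Lebesgue measurable. The proofs are unchanged once the $\sigma$-fields are completed, because $y_t$ has a conditional density for every $t\ge1$ and $\phi_0$ is part of the initial data.

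**Conclusion.** With $C=\infty$, Theorems 1 and 2(b) give Theorem 2.1 and Corollary 2.1 of [1]. With $M_\phi=R$ and $C=C_\phi$, Theorems 1 and 2(a) give both assertions of their Theorem 2.2. Since A3 implies (F), their Theorem 2.3 follows as well.

## References

1. Z. Liu and C. Li, *Asymptotic behavior of least squares estimator for nonlinear autoregressive models*, arXiv:1909.06773 (2019). Numbering and comparisons refer to this version.
2. Z. Liu and C. Li, *Is it possible to stabilize discrete-time parameterized uncertain systems growing exponentially fast?*, SIAM J. Control Optim. 57 (2019); arXiv:1810.08128.
3. C. Li and J. Lam, *Stabilization of discrete-time nonlinear uncertain systems by feedback based on LS algorithm*, SIAM J. Control Optim. 51 (2013), 1128–1151.
4. T. L. Lai and C. Z. Wei, *Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems*, Ann. Statist. 10 (1982), 154–166.
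5. T. L. Lai and C. Z. Wei, *Asymptotic properties of general autoregressive models and strong consistency of least-squares estimates of their parameters*, J. Multivariate Anal. 13 (1983), 1–23.
6. J. Sternby, *On consistency for the method of least squares using martingale theory*, IEEE Trans. Automat. Control 22 (1977), 346–352.
7. D. Li, D. Tjøstheim and J. Gao, *Estimation in nonlinear regression with Harris recurrent Markov chains*, Ann. Statist. 44 (2016), 1957–1987.
8. S. Siriya, J. Zhu, D. Nešić and Y. Pu, *Non-asymptotic bounds for closed-loop identification of sub-exponentially growing nonlinear stochastic systems*, arXiv:2412.04157.
9. N. Musavi, Z. Guo, G. E. Dullerud and Y. Li, *Finite sample identification of analytic nonlinear systems*, arXiv:2608.29908.
10. S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, Springer, 1993.
11. J. A. Tropp, *Freedman's inequality for matrix martingales*, Electron. Commun. Probab. 16 (2011), 262–270.
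12. B. Bercu and A. Touati, *Exponential inequalities for self-normalized martingales with applications*, Ann. Appl. Probab. 18 (2008), 1848–1869.
13. V. H. de la Peña, M. J. Klass and T. L. Lai, *Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws*, Ann. Probab. 32 (2004), 1902–1933.
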